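\documentclass[leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,float,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\AND}{\quad\textrm{and}\quad}
\renewcommand{\phi}{\varphi}

\title{A short proof of the linear independence criterion\\
for $p$-adic polygamma values}
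\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of M.~Kawashima and A.~Po\"els on the
linear independence of values of Diamond's $p$-adic polygamma functions at
distinct shifts. A hypothetical linear relation is turned into a single linear
form, built from the Volkenborn integral. Its values at explicit rational
functions are rational numbers which contradict the product formula. The proof
uses no determinant, no Mellin transform, no Poincar\'e--Perron recurrence and
no computer algebra. It also yields the theorem under a weaker hypothesis.
\end{abstract}

\medskip
\textit{MSC 2020}: 11J72 (primary); 11J61 (secondary).

\section{Introduction}

By the theorem of K.~Ball and T.~Rivoal \cite{BR}, the values of the Riemann
zeta function at odd integers span a $\Q$-vector space of infinite dimension.
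It is natural to ask such questions about $p$-adic zeta values. F.~Calegari
\cite{Cal} showed with modular forms that $\zeta_2(3)$ and $\zeta_3(3)$ are
irrational. F.~Beukers \cite{Beu} recovered this from Stieltjes' continued
fractions, and treated many values $\zeta_p(2,x)$ and $\zeta_p(3,x)$ of the
$p$-adic Hurwitz zeta function. Results involving higher weights are due to
P.~Bel \cite{Bel}, J.~Sprang \cite{Spr}, and L.~Lai and Sprang \cite{LS}, among
others. Kawashima and Po\"els \cite{KP} obtained a criterion which allows
several weights and several shifts at once. It is expressed in terms of the
derivatives of Diamond's log gamma function $G_p$ (see
Section~\ref{sec:notation}), and we now recall it.

For a prime $q$ and a tuple $\by=(y_1,\dots,y_d)$ of rational numbers, possibly
reduced to one number, put $|\by|_q=\max_i|y_i|_q$ and
\begin{align*}
 \mu_q(\by)=\begin{cases}1&\text{if }|\by|_q\le1,\\
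 q^{1/(q-1)}|\by|_q&\text{if }|\by|_q>1,\end{cases}
 \qquad\qquad \mu(\by)=\prod_q\mu_q(\by).
\end{align*}
The number $1/\mu_p(\by)$ is written $|\mu(\by)|_p$ in \cite{KP}. Let
$d,m_1,\dots,m_d$ be positive integers and let
$\balpha=(\alpha_1,\dots,\alpha_d)\in\Q^d$ satisfy
\begin{align}\label{eq:alpha}
 \alpha_1=0\AND \alpha_i-\alpha_j\notin\Z\quad(i\ne j).
\end{align}
Throughout, we write
\begin{gather*}
 m=\max_i m_i,\qquad m_*=\min_i m_i,\qquad M=\sum_{i=1}^d(m_i+1)-1,\\
 \cS=\{(i,s)\,;\,1\le i\le d,\ 1\le s\le m_i\}.
\end{gather*}
Finally, let $g(1)=g(2)=0$ and $g(M)=(M+1)\log\big(2(M+1)^{M+1}/M^M\big)$ for
$M\ge3$.

\begin{theorem}[Kawashima--Po\"els, 2024]\label{thm:KP}
Let $p$ be a prime, and put $q_p=p$ for odd $p$ and $q_2=4$. Suppose that
$x\in\Q$ satisfies $|x|_p\ge q_p\max\{1,|\balpha|_p\}$ and
\begin{equation}\label{eq:KP}
\begin{split}
 \log\mu_p(x)>M\log\frac{\mu(x)}{\mu_p(x)}
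 &+g(M)+M\Big(1+\sum_{j=1}^m\frac1j\Big)+M\log\mu(\balpha)\\
 &+\sum_{i=2}^d(m_i+1)\log\mu(\alpha_i)+\log\mu_p(\balpha).
\end{split}
\end{equation}
Then $1$ and the numbers $G_p^{(s+1)}(x+\alpha_i)$, $(i,s)\in\cS$, are linearly
independent over $\Q$.
\end{theorem}

This is \cite[Theorem~11.1]{KP}. The main theorem \cite[Theorem~1.4]{KP} is the
case $m_1=\dots=m_d$. The proof in \cite{KP} constructs Pad\'e-type
approximants by means of formal Mellin and integration transforms. It then shows
that a determinant of size $M+1$ does not vanish, by describing the kernels of
the integration transforms. The values $g(1)=g(2)=0$ need a further argument,
which applies Perron's second theorem to recurrences produced by Zeilberger's
algorithm. The recent sequel \cite{KP2}, devoted to odd weights, follows the
same scheme, and we know of no other proof of Theorem~\ref{thm:KP}.

The purpose of this article is to give a much shorter proof. It happens to give
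better constants, and we illustrate this first on the two applications made in
\cite{KP}. Define
\begin{align*}
 \gamma(M)=(M+2)\log\max\Big\{1,\frac{M+2}{4}\Big\},
\end{align*}
so that $\gamma(1)=\gamma(2)=0$.

\begin{theorem}\label{thm:one}
Let $m,r\ge1$ be integers and let $p$ be a prime with
\[
 \Big(r+\frac1{p-1}\Big)\log p>2m+\gamma(m).
\]
Then $1,\zeta_p(2,p^{-r}),\dots,\zeta_p(m+1,p^{-r})$ are linearly independent
over $\Q$.
\end{theorem}

\begin{figure}[H]
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
m&1&2&3&4&5&6\\ \hline
p\ge\ (\text{Theorem~\ref{thm:one}})&5&53&1229&4\cdot10^4&2\cdot10^6&5\cdot10^7\\ \hline
p\ge\ (\text{as listed in \cite{KP}})&5&144&7\cdot10^6&10^9&3\cdot10^{11}&7\cdot10^{13}\\ \hline
\end{array}
\]
\caption{The conditions on $p$ for $r=1$ (large entries are rounded)}
\end{figure}

\begin{theorem}\label{thm:two}
Let $a,b,m\ge1$ be integers and let $p$ be an odd prime with
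\[
 \Big(a-(m+1)b-\frac m{p-1}\Big)\log p>3m+1+\gamma(2m+1).
\]
Then $1$ and the $2m$ numbers $\zeta_p(s,p^{-a})$, $\zeta_p(s,p^{-a}+p^{-b})$
with $2\le s\le m+1$ are linearly independent over $\Q$.
\end{theorem}

For large $p$ this asks for $a>(m+1)b$, where \cite[Theorem~1.3]{KP} asks for
$a>3(m+1)b$.

\medskip
\noindent\textbf{Main result.} Theorems~\ref{thm:KP}, \ref{thm:one} and
\ref{thm:two} all follow from the next statement, in which $\balpha$ is still
subject to \eqref{eq:alpha}.

\begin{theorem}\label{thm:main}
Let $p$ be a prime. Suppose that $x\in\Q$ satisfies
$|x|_p>\max\{1,|\balpha|_p\}$ and
\begin{align}\label{eq:main}
 \log\mu_p(x)>M\log\frac{\mu(x)}{\mu_p(x)}+\gamma(M)+M+m
 +(M-m_*)\log\mu(\balpha).
\end{align}
Then $1$ and the numbers $G_p^{(s+1)}(x+\alpha_i)$, $(i,s)\in\cS$, are linearly
independent over $\Q$.
\end{theorem}

\noindent\textbf{Our strategy.} We assume a linear relation from the outset and
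encode it in one linear form $\phi$, for which the relation reads
$\phi(1/(t+x))\in\Z$. We then apply the product formula to the numbers
$K_{n,\ell}=\phi(t^\ell W_n)$, where $W_n$ is an explicit rational function.
Three observations keep the argument short.
\begin{enumerate}
\item With only one linear form, no determinant is needed. Hermite
interpolation shows that $K_{n,\ell}\ne0$ for some $\ell$, and the least such
$\ell$ decreases with $n$ as long as it exceeds~$M$.
\item The Volkenborn integral of a polynomial is also a complex integral
against $1/\cosh^2\pi y$. This gives one archimedean estimate for all $M$,
which includes $g(1)=g(2)=0$.
\item Newton's interpolation formula gives a crude bound at every prime.
Together with the von Staudt--Clausen theorem for the primes $q>n$, it controls
the denominators without any explicit formula for the coefficients.
\end{enumerate}

Several ingredients are borrowed. The polynomials $A_{n,\ell}$ and $P_{n,\ell}$
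below are those of \cite[Theorem~7.3]{KP}, up to the sign of the variable and
the choice of the factor of degree $\ell$. For $M=1$ and $\ell=0$, the
$P_{n,\ell}$ go back to Stieltjes and Touchard \cite{Tou}. For polynomials,
identity \eqref{eq:phiDelta} is \cite[Lemma~8.4]{KP}, and expansions in binomial
polynomials are used there too. Volkenborn integration of rational functions
was brought into the subject by Sprang \cite{Spr}. Attaching a linear form to a
supposed relation is a familiar device; see \cite{Lai} for a recent instance.
The complex integral in (ii) is classical, and underlies M.~Pr\'evost's proof
\cite{Pre} of Ap\'ery's theorems. Lemma~\ref{lem:newton} is a standard estimate
from the theory of Mahler series, \emph{cf.}~\cite{Rob}.

No result of \cite{KP} is used. Besides textbook algebra and complex analysis,
the proof of Theorem~\ref{thm:main} relies only on Diamond's expansion of
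$G_p$, the von Staudt--Clausen theorem and the prime number theorem.

\medskip
\noindent\textbf{Outline of the article.} Section~\ref{sec:notation} collects
the classical facts that we need. The numbers $K_{n,\ell}$ are constructed in
Section~\ref{sec:construction}. Their non-vanishing is treated in
Section~\ref{sec:nonvanishing} and their size in Section~\ref{sec:estimates}.
The theorems are deduced in Section~\ref{sec:proof}.

\section{Notation}\label{sec:notation}

The letter $q$ always denotes a prime, and $|q|_q=1/q$. The imaginary unit is
written $\ii$.

\medskip
\noindent\textbf{Differences and binomial coefficients.} Put
$\Delta f(t)=f(t+1)-f(t)$. For a polynomial $f$, we have
\begin{align}\label{eq:newton}
 \Delta^nf(t)=\sum_{k=0}^n(-1)^{n-k}\binom nk f(t+k)\AND
 f(a+h)=\sum_{k=0}^{\deg f}\Delta^kf(a)\binom hk,
\end{align}
the second identity being Newton's formula. For $y\in\Q$ and $k\ge0$,
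\begin{align}\label{eq:binom}
 \bigg|\binom yk\bigg|_q\le\mu_q(y)^k.
\end{align}
Indeed, if $y\in\Z_q$, then $\binom yk\in\Z_q$ because $\Z$ is dense in $\Z_q$.
Otherwise the left-hand side equals $|y|_q^k/|k!|_q$, and
$|k!|_q\ge q^{-k/(q-1)}$ by Legendre's formula.

\medskip
\noindent\textbf{Bernoulli numbers.} They are defined by
$z/(e^z-1)=\sum_{k\ge0}B_kz^k/k!$. Equivalently, $\sum_{j<k}\binom kjB_j$ equals
$1$ for $k=1$ and $0$ for every other $k$. The von Staudt--Clausen theorem
implies that
\begin{align}\label{eq:staudt}
 |B_k|_q\le q\quad\text{for all }q,\AND |B_k|_q\le1\quad\text{for }q>k+1.
\end{align}

\noindent\textbf{Volkenborn integral.} Fix a real number $\rho\ge1$. Let $\cT$
be the algebra of series $\sum a_kt^k\in\Q_p[[t]]$ with $|a_k|_p\rho^k\to0$,
normed by $\max_k|a_k|_p\rho^k$. Polynomials are dense in $\cT$. The derivation
and the shifts $t\mapsto t+a$, for $a\in\Q_p$ with $|a|_p\le\rho$, act
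continuously on it. It contains $1/(t+z)$ for every $z\in\Q_p$ with
$|z|_p>\rho$. On $\cT$, the Volkenborn integral $I(f)=\int_{\Z_p}f(t)\,dt$ is
given by
\[
 I\Big(\sum_{k\ge0}a_kt^k\Big)=\sum_{k\ge0}a_kB_k,
\]
and we take this as its definition. By \eqref{eq:staudt}, it is a continuous
linear form. It maps $\Q[t]$ to $\Q$.

\begin{lemma}
We have
\begin{align}
 I(\Delta f)&=f'(0)&&(f\in\cT),\label{eq:IDelta}\\
 I\bigg(\binom tk\bigg)&=\frac{(-1)^k}{k+1}&&(k\ge0),\label{eq:Ibinom}\\
 I(f)&=\frac\pi2\int_{\R}\frac{f(-\frac12+\ii y)}{\cosh^2\pi y}\,dy
 &&(f\in\Q[t]).\label{eq:Icosh}
\end{align}
\end{lemma}

\begin{proof}
For $f=t^k$, Eq.~\eqref{eq:IDelta} is the recurrence of the Bernoulli numbers.
The general case follows by linearity and continuity. Taking $f=\binom t{k+1}$
gives \eqref{eq:Ibinom}. For \eqref{eq:Icosh}, write $f=\Delta F$ with
$F\in\Q[t]$. The right-hand side is the integral of
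$\frac1{2\pi\ii}F(z)(\pi/\sin\pi z)^2$ along the boundary of the strip
$|\mathrm{Re}\,z|\le1/2$. By the residue theorem, it equals $F'(0)=I(f)$.
\end{proof}

\noindent\textbf{Polygamma functions of Diamond.} For $|z|_p>1$, the function
$G_p$ is given by
\[
 G_p(z)=\Big(z-\frac12\Big)\log_pz-z+\sum_{k\ge1}\frac{B_{k+1}}{k(k+1)z^k},
\]
where $\log_p$ is the Iwasawa logarithm \cite[Theorem~6]{Dia}. Hence
$G_p''(z)=\sum_{k\ge0}(-1)^kB_kz^{-k-1}$. Compare this with
$1/(t+z)=\sum_{k\ge0}(-1)^kt^kz^{-k-1}$ and differentiate both series termwise
in $z$. We get
\begin{align}\label{eq:polygamma}
 G_p^{(s+1)}(z)=I\bigg(\frac{d^{s-1}}{dt^{s-1}}\,\frac1{t+z}\bigg)
 \qquad(s\ge1,\ z\in\Q_p,\ |z|_p>\rho).
\end{align}

\section{Construction of the approximations}\label{sec:construction}

From now on, $\rho=\max\{1,|\balpha|_p\}$ and $x$ is a rational number with
$|x|_p>\rho$. In Sections~\ref{sec:construction}--\ref{sec:estimates}, we
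suppose that the conclusion of Theorem~\ref{thm:main} fails. Thus there are
integers $c_{i,s}$, not all zero, and an integer $c$ such that
\[
 \sum_{(i,s)\in\cS}c_{i,s}\,G_p^{(s+1)}(x+\alpha_i)=c.
\]
We attach to this relation the continuous linear form
\[
 \phi:\cT\longrightarrow\Q_p,\qquad
 \phi(f)=\sum_{(i,s)\in\cS}c_{i,s}\,I\big(f^{(s-1)}(t+\alpha_i)\big).
\]
It maps $\Q[t]$ to $\Q$, and $\phi(1/(t+x))=c$ by \eqref{eq:polygamma}.
Moreover, \eqref{eq:IDelta} gives
\begin{align}\label{eq:phiDelta}
 \phi(\Delta f)=\sum_{(i,s)\in\cS}c_{i,s}\,f^{(s)}(\alpha_i)\qquad(f\in\cT).
\end{align}

\begin{definition}
For integers $n\ge1$ and $\ell\ge0$, put
\begin{align*}
 A_{n,\ell}(t)&=t^\ell\prod_{i=1}^d\binom{t-\alpha_i}{n}^{m_i+1},&
 W_n(t)&=\frac{n!\,A_{n,0}(t)}{\prod_{k=0}^n(t+x-k)}\in\cT,\\
 P_{n,\ell}(t)&=\Delta^nA_{n,\ell}(t),&
 Q_{n,\ell}(t)&=\frac{P_{n,\ell}(t)-P_{n,\ell}(-x)}{t+x}\in\Q[t],
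\end{align*}
and $K_{n,\ell}=\phi(t^\ell W_n)$. Note that $\deg P_{n,\ell}=Mn+\ell$.
\end{definition}

\begin{proposition}\label{prop:rational}
The number $K_{n,\ell}$ is rational. More precisely,
\begin{align}\label{eq:K}
 K_{n,\ell}=c\,P_{n,\ell}(-x)+\phi(Q_{n,\ell}).
\end{align}
\end{proposition}

\begin{proof}
Write $A=A_{n,\ell}$. The partial fraction decomposition of
$n!/\prod_k(t+x-k)$ gives
\[
 t^\ell W_n(t)=\sum_{k=0}^n(-1)^{n-k}\binom nk\frac{A(t)}{t+x-k}.
\]
For $0\le j<k\le n$, the function $f(t)=A(t+j)/(t+j+x-k)$ lies in $\cT$ and
vanishes to order at least $m_i+1$ at each $\alpha_i$. Hence $\phi(\Delta f)=0$
by \eqref{eq:phiDelta}. Summing over $j$, we find
\[
 \phi\bigg(\frac{A(t)}{t+x-k}\bigg)=\phi\bigg(\frac{A(t+k)}{t+x}\bigg).
\]
By \eqref{eq:newton}, it follows that
$K_{n,\ell}=\phi\big(P_{n,\ell}(t)/(t+x)\big)$. This is \eqref{eq:K}, since
$\phi(1/(t+x))=c$.
\end{proof}

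\section{Non-vanishing of the approximations}\label{sec:nonvanishing}

\begin{proposition}\label{prop:nonzero}
For infinitely many $n$, one of $K_{n,0},\dots,K_{n,M}$ is non-zero.
\end{proposition}

We first drop the restriction on $\ell$. This is the only place where the
condition $\alpha_i-\alpha_j\notin\Z$ is used.

\begin{lemma}\label{lem:hermite}
For each $n\ge1$, there exists $\ell\ge0$ with $K_{n,\ell}\ne0$.
\end{lemma}

\begin{proof}
The points $\alpha_i+k$ with $1\le i\le d$ and $0\le k\le n$ are distinct. By
Hermite interpolation, some $F\in\Q[t]$ satisfies, at all these points,
\[
 F(\alpha_i+k)=0\AND F^{(s)}(\alpha_i+k)=c_{i,s}\quad(1\le s\le m_i).
\]
Then $\Delta F$ vanishes to order at least $m_i+1$ at $\alpha_i+k$ for
$0\le k<n$. Hence $\Delta F\in A_{n,0}\,\Q[t]\subseteq W_n\,\Q[t]$. By
\eqref{eq:phiDelta}, we have $\phi(\Delta F)=\sum c_{i,s}^2\ne0$, so $\phi$ is
not zero on $W_n\,\Q[t]$.
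\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:nonzero}}]
Let $\ell(n)$ be the least $\ell$ with $K_{n,\ell}\ne0$. Then $\phi(UW_n)\ne0$
for every $U\in\Q[t]$ of degree exactly $\ell(n)$. By definition of $W_n$,
\[
 (n+1)^M(t+x-n-1)\,W_{n+1}(t)=W_n(t)\prod_{i=1}^d(t-\alpha_i-n)^{m_i+1},
\]
and the last product has degree $M+1$. Suppose that $\ell(n)>M$. Multiply this
identity by $t^{\ell(n)-M-1}$ and apply $\phi$. The right-hand side becomes
non-zero. On the left, $W_{n+1}$ is multiplied by a polynomial of degree
$\ell(n)-M$. Therefore $\ell(n+1)\le\ell(n)-M<\ell(n)$. A sequence of
non-negative integers cannot decrease forever, so $\ell(n)\le M$ for infinitely
many $n$.
\end{proof}

\section{Estimates}\label{sec:estimates}

In this section, $0\le\ell\le M$ and $n$ tends to infinity. We omit the indices
$n,\ell$ from $A,P,Q,K$, and we put
\[
 N=M(n+1)+1,\qquad\text{so that}\quad\deg P<N\AND\deg A<N+n.
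\]
The terms $O(\cdot)$ and $o(\cdot)$ may depend on $p$, $x$, $\balpha$, the $m_i$
and the relation.

\subsection{Absolute value of the approximations}

\begin{proposition}\label{prop:arch}
We have $|K|\le e^{\gamma(M)n+o(n)}$.
\end{proposition}

Put $R=2+\max\{|x|,|\alpha_1|,\dots,|\alpha_d|\}$. For $Y\ge1$, consider the
rectangle
\[
 \Omega_Y=\{w\in\C\,;\,|\mathrm{Re}\,w|\le R,\ |\mathrm{Im}\,w|\le Y\}.
\]

\begin{lemma}\label{lem:rectangle}
For all $Y\ge1$ and $\lambda\ge1$, we have
\[
 \max_{\Omega_Y}|P|\le(n+1)(n+R+Y)^M
 \Big((n+1)^{2R}\lambda^ne^{\pi Y/(2\lambda)}\Big)^{M+2}.
\]
\end{lemma}

\begin{proof}
Put $u=2R+\ii Y$ and $V=\prod_{j=1}^n|1+u/j|$. Let $w\in\Omega_Y$,
$z=w-\alpha_i$ and $0\le k\le n$. Then
\[
 n!\,\bigg|\binom{z+k}{n}\bigg|=\prod_{j=1}^k|z+j|\prod_{j=1}^{n-k}|z-j+1|
 \le\prod_{j=1}^k|u+j|\prod_{j=1}^{n-k}|u+j|.
\]
The right-hand side is at most $n!\,V$, because $|u+j|$ increases with $j$. It
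is also at most $k!\,(n-k)!\,V^2$, because $|1+u/j|\ge1$. Thus
\[
 \bigg|\binom{z+k}{n}\bigg|\le V\AND\binom nk\bigg|\binom{z+k}{n}\bigg|\le V^2.
\]
Apply the second bound to one of the $M+1$ binomial factors of $A(w+k)$, and
the first bound to the others. By \eqref{eq:newton},
\[
 |P(w)|\le\sum_{k=0}^n\binom nk|A(w+k)|\le(n+1)(n+R+Y)^MV^{M+2}.
\]
To bound $V$, note that
\[
 \Big|1+\frac uj\Big|^2=\Big(1+\frac{2R}j\Big)^2+\frac{Y^2}{j^2}
 \le\Big(1+\frac1j\Big)^{4R}\lambda^2\Big(1+\frac{Y^2}{\lambda^2j^2}\Big).
\]
Since $\prod_{j\ge1}(1+v^2/j^2)=\sinh(\pi v)/(\pi v)\le e^{\pi v}$ for $v>0$, we
obtain $V\le(n+1)^{2R}\lambda^ne^{\pi Y/(2\lambda)}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:arch}}]
Fix $\lambda>\max\{1,(M+2)/4\}$, so that $\kappa=(M+2)\pi/(2\lambda)$ is less
than $2\pi$. Let $y\in\R$ and $Y=|y|+1$. The rectangle $\Omega_Y$ contains the
closed unit disc centred at $-x$. The maximum principle therefore gives
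$\max_{\Omega_Y}|Q|\le2\max_{\Omega_Y}|P|$. It also contains the closed unit
disc centred at $\alpha_i-\frac12+\ii y$. By Cauchy's inequality and
Lemma~\ref{lem:rectangle},
\[
 \big|Q^{(s-1)}\big(\alpha_i-\tfrac12+\ii y\big)\big|
 \le n^{O(1)}\lambda^{(M+2)n}(|y|+1)^Me^{\kappa|y|}
\]
for $(i,s)\in\cS$, uniformly in $y$. As $\kappa<2\pi$, the function
$(|y|+1)^Me^{\kappa|y|}/\cosh^2\pi y$ is integrable on $\R$. Hence
\eqref{eq:Icosh} gives $|\phi(Q)|\le n^{O(1)}\lambda^{(M+2)n}$.
Lemma~\ref{lem:rectangle} with $Y=1$ gives the same bound for $|P(-x)|$. By
\eqref{eq:K}, we get $\limsup|K|^{1/n}\le\lambda^{M+2}$, and we let $\lambda$
tend to $\max\{1,(M+2)/4\}$.
\end{proof}

\subsection{$p$-adic absolute value of the approximations}

\begin{proposition}\label{prop:padic}
We have $|K|_p\le\mu_p(x)^{-n}\mu_p(\balpha)^{(M-m_*)n}e^{o(n)}$.
\end{proposition}

The following preparation is valid at every prime $q$, and will serve again in
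the next subsection. For $f\in\Q[t]$, put
\[
 \|f\|_q=\sup_{a\in X}|f(a)|_q,\qquad\text{where }
 X=\bigcup_{i=1}^d(\alpha_i+\Z).
\]
Since $X+1=X$, we have $\|\Delta f\|_q\le\|f\|_q$. Let $a\in\alpha_j+\Z$. Then
$|a|_q\le\mu_q(\balpha)$, and $\binom{a-\alpha_j}n$ is an integer. By
\eqref{eq:binom}, each of the $M-m_j$ other binomial factors of $A(a)$ has
$q$-adic absolute value at most $\mu_q(\balpha)^n$. Consequently,
\begin{align}\label{eq:normA}
 \|P\|_q\le\|A\|_q\le\mu_q(\balpha)^{M+(M-m_*)n}.
\end{align}

\begin{lemma}\label{lem:newton}
Let $L\ge1$ be an integer and let $f\in\Q[t]$ have degree less than $L$.
\begin{enumerate}
\item If $a\in X$, $h\in\Q$ and $|h|_q\le1$, then
$|f(a+h)-f(a)|_q\le L\,\|f\|_q\,|h|_q$.
\item We have $|\phi(f)|_q\le L^m\|f\|_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in X$. Newton's formula \eqref{eq:newton} gives the identity of
polynomials in $h$
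\[
 \frac{f(a+h)-f(a)}h=\sum_{k=1}^{L-1}\frac{\Delta^kf(a)}k\binom{h-1}{k-1}.
\]
We have $|\Delta^kf(a)|_q\le\|f\|_q$ and $|1/k|_q\le k$. So (i) follows from
\eqref{eq:binom}, and setting $h=0$ gives $\|f'\|_q\le L\|f\|_q$. Newton's
formula and \eqref{eq:Ibinom} also give
\[
 \big|I\big(f(t+a)\big)\big|_q
 =\bigg|\sum_{k=0}^{L-1}\frac{(-1)^k\Delta^kf(a)}{k+1}\bigg|_q\le L\|f\|_q.
\]
Hence $|I(f^{(s-1)}(t+\alpha_i))|_q\le L^s\|f\|_q$. This proves (ii), since the
$c_{i,s}$ are integers and $s\le m$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:padic}}]
Since $|x-k|_p=|x|_p$ for $k\in\Z$, multiplying geometric series gives an
expansion in $\cT$
\[
 \prod_{k=0}^n\frac1{t+x-k}=\sum_{j\ge0}b_jt^j,\qquad
 b_j\in\Q,\quad|b_j|_p\le|x|_p^{-n-1-j}.
\]
By continuity, $K=n!\sum_jb_j\,\phi(t^jA)$. As $\|t^jA\|_p\le\rho^j\|A\|_p$,
Lemma~\ref{lem:newton}~(ii) yields
\[
 |K|_p\le|n!|_p\,|x|_p^{-n-1}\,\|A\|_p\,
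 \sup_{j\ge0}\,(N+n+j)^m\Big(\frac\rho{|x|_p}\Big)^j.
\]
The supremum is $O(n^m)$ because $\rho<|x|_p$. By Legendre's formula,
$|n!|_p|x|_p^{-n}=\mu_p(x)^{-n}e^{o(n)}$. It remains to apply \eqref{eq:normA}.
\end{proof}

\subsection{Denominators of the approximations}

\begin{proposition}\label{prop:den}
We have
\[
 \prod_{q\ne p}|K|_q\le e^{(M+m)n+o(n)}
 \prod_{q\ne p}\mu_q(x)^{Mn}\mu_q(\balpha)^{(M-m_*)n}.
\]
\end{proposition}

\begin{proof}
Take $n$ larger than every prime dividing the denominator of $x$ or of some
$\alpha_i$.

\smallskip
\noindent\textbf{Case $q\le n$.} Newton's formula at the point $0\in X$,
together with \eqref{eq:binom}, gives $|P(-x)|_q\le\mu_q(x)^N\|P\|_q$. Let
$a\in X$, and note that $a\ne-x$ since $|a|_p\le\rho$. If $|a+x|_q\le1$, then
$|Q(a)|_q\le N\|P\|_q$ by Lemma~\ref{lem:newton}~(i) with $h=-x-a$. Otherwise
$|Q(a)|_q\le\max\{|P(a)|_q,|P(-x)|_q\}$. Thus
$\|Q\|_q\le N\mu_q(x)^N\|P\|_q$. By \eqref{eq:K}, Lemma~\ref{lem:newton}~(ii)
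and \eqref{eq:normA},
\[
 |K|_q\le N^{m+1}\mu_q(x)^N\mu_q(\balpha)^{M+(M-m_*)n}.
\]

\noindent\textbf{Case $q>n$.} Here $x$, the $\alpha_i$ and $1/n!$ belong to
$\Z_q$. So do $P(-x)$ and the coefficients of $P$, $Q$ and
$Q^{(s-1)}(t+\alpha_i)$. By \eqref{eq:K}, the number $K$ is a $\Z_q$-linear
combination of $B_0,\dots,B_{N-1}$. Hence \eqref{eq:staudt} gives $|K|_q\le N$
if $q\le N$, and $|K|_q\le1$ if $q>N$.

\smallskip
Multiply these bounds over $q\ne p$. The powers of $N$ contribute at most
$N^{m\pi(n)+\pi(N)}$, where $\pi(\cdot)$ is the prime counting function. Since
$N=Mn+O(1)$, the prime number theorem $\pi(n)\sim n/\log n$ shows that this is
$e^{(m+M)n+o(n)}$. The other factors give the product in the statement, up to a
constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Suppose that the numbers are linearly dependent. By
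Propositions~\ref{prop:rational} and~\ref{prop:nonzero}, for infinitely many $n$
there is $\ell\le M$ such that $K=K_{n,\ell}$ is a non-zero rational number.
For these $n$, the product formula and Propositions~\ref{prop:arch},
\ref{prop:padic} and~\ref{prop:den} give
\[
 1=|K|\prod_q|K|_q\le
 \bigg(\frac{e^{\gamma(M)+M+m}\,\mu(\balpha)^{M-m_*}}{\mu_p(x)}
 \Big(\frac{\mu(x)}{\mu_p(x)}\Big)^M\bigg)^ne^{o(n)}.
\]
By \eqref{eq:main}, the right-hand side tends to $0$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:KP}}]
The hypothesis on $|x|_p$ implies that of Theorem~\ref{thm:main}, so it is
enough to check that \eqref{eq:KP} implies \eqref{eq:main}. All values of $\mu$
and $\mu_p$ are at least $1$, and $M+m\le2M\le M(1+\sum_{j=1}^m1/j)$. It remains
to see that $\gamma(M)\le g(M)$. Both sides vanish for $M\le2$, and for $M\ge3$
we have
\[
 e^{\gamma(M)}\le\frac{M+2}4\,(M+1)^{M+1}\le\big(2(M+1)\big)^{M+1}\le e^{g(M)}.
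 \qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:one} and~\ref{thm:two}}]
For an integer $s\ge2$ and $z\in\Q_p$ with $|z|_p\ge q_p$, we have
\[
 G_p^{(s)}(z)=(-1)^s(s-1)!\,\omega(z)^{1-s}\zeta_p(s,z)
\]
by \cite[Proposition~11.5.6]{Coh}. Here $\omega$ is the Teichm\"uller character
of $\Q_p^\times$, which takes the rational value $p^{-k}$ on
$p^{-k}(1+q_p\Z_p)$.

For Theorem~\ref{thm:one}, take $d=1$ and $x=p^{-r}$. Then $M=m$, and the
hypothesis is \eqref{eq:main}. It excludes $p^r=2$, so $|x|_p\ge q_p$. For
Theorem~\ref{thm:two}, take $d=2$, $m_1=m_2=m$, $x=p^{-a}$ and
$\alpha_2=p^{-b}$. Then $M=2m+1$ and $\mu(\balpha)=p^{b+1/(p-1)}$. The
hypothesis is again \eqref{eq:main}, and it forces $a>b$. In both cases each
$\omega(x+\alpha_i)$ is rational, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
The determinant of \cite{KP} carries information beyond Theorem~\ref{thm:KP}.
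It gives non-vanishing for every $n$, as one needs for a linear independence
measure, and it covers $d-1$ auxiliary numbers of weight one
\cite[Theorem~11.2]{KP}. We have not pursued these complements.
\end{remark}

\end{document}
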